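# Tight Linkages: a Short Proof of an Elementary Bound for the Directed Grid Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Directed Grid Theorem of Kawarabayashi and Kreutzer provides a function $f$ such that directed treewidth $f(k)$ forces a cylindrical grid of order $k$ as a butterfly minor. Hatzel, Kreutzer, Milani and Muzi showed that a power tower of height 22 suffices, and a polynomial bound has recently been announced. All of these proofs are long.

We give a short proof in which $f$ is a power tower of height 7. Apart from the duality between directed treewidth and havens, it relies only on the theorems of Menger, Ramsey, and Erdős and Szekeres. Its main tool is a lemma that finds an acyclic grid leading from the start of one linkage to the end of another. This lemma serves both to find a first grid and to close its cycles.

## 1 Introduction

Robertson and Seymour [13] proved that graphs of large treewidth have large grid minors. The analogous statement for digraphs was conjectured by Reed and by Johnson, Robertson, Seymour and Thomas (see [8]), and proved by Kawarabayashi and Kreutzer [9] with a non-elementary bound. In two papers [6, 7], Hatzel, Kreutzer, Milani and Muzi lowered the bound to a power tower of height 22, using temporal digraphs and paths and cycles of well-linked sets. Campos, Ibiapina, Lopes, Nogueira and Sau [2] have since announced a polynomial bound within the same framework. They note that, owing to its length and complexity, they have not yet checked their whole proof in detail by hand.

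Our aim is a short proof of an elementary bound. Like the earlier proofs, it first finds a large acyclic structure with a *back-linkage*, that is, many disjoint paths from its end to its beginning. The structure we use is the acyclic grid with $N$ rows and $N$ columns, or *$N$-grid*. Below, $\operatorname{tow}_0(x)=x$ and $\operatorname{tow}_{i+1}(x)=2^{\operatorname{tow}_i(x)}$.

**Theorem 1.1.** *There is a function $f_1(N)\le\operatorname{tow}_5(O(N^{10}))$ with the following property. Let $N$ be a positive multiple of 3, and let $J$ be a digraph with at most $N$ arcs and no isolated vertices. Every digraph $D$ with $\operatorname{dtw}(D)\ge f_1(N)$ contains $J$ as a butterfly minor, or contains an $N$-grid with a back-linkage of order at least $N/9$.*

This back-linkage may cross the grid in any way. The second step finds a smaller grid that is *closed*, meaning that it has a full back-linkage touching it only at the ends.

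**Theorem 1.2.** *For every positive multiple $n$ of 3 there is a multiple $N=f_2(n)$ of 3 with $n\le N\le\operatorname{tow}_2(O(n^9))$ such that every digraph containing an $N$-grid with a back-linkage of order at least $N/9$ contains a closed $n$-grid.*

A closed grid easily yields a cylindrical grid. We thus obtain the main theorem of [7], with a lower tower.

**Theorem 1.3.** *There is a function $f(k)\le\operatorname{tow}_7(O(k^{18}))$ such that every digraph $D$ with $\operatorname{dtw}(D)\ge f(k)$ has a cylindrical grid of order $k$ as a butterfly minor.*

Many of our ingredients come from earlier work, although we prove them in the form we need. Minimal linkages, the alternative between splits and segmentations, and the routing in Lemma 3.3 go back to Reed, Robertson, Seymour and Thomas [11] and to [9]. The plan of Section 4 is that of [9, Section 4]. The two webs in Section 5 form a special kind of 2-horizontal web, a notion introduced in [7]. Further sources are named where they are used.

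Three changes make the proof short.

1. Lemma 3.5 prescribes where the rows of a grid start *and* where they end. Splits and segmentations occur only inside its proof, so later arguments never distinguish between them.
2. One application of Ramsey's theorem makes the linkages of Section 4 internally disjoint from a single path. Finding $J$ is then straightforward.
3. In Section 5, one separation given by a minimal back-linkage produces two *disjoint* webs. We build the new grid in one and route its back-linkage in the other. This replaces the treatment in [7] of jumps, of cluster-by-cluster intersections, and of the intersections between the new structure and its back-linkage.

Section 2 fixes notation and Section 3 develops the tools on grids. Section 4 proves Theorem 1.1, and Section 5 proves Theorems 1.2 and 1.3. We end with two questions in Section 6.

### 1.1 Erdős–Pósa property for directed cycles

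By [1, Lemma 4.2], a digraph of directed treewidth at most $w$ has $k$ disjoint cycles or a set of at most $k(w+1)$ vertices meeting all cycles. A digraph with a cylindrical grid of order $k$ as a butterfly minor has $k$ disjoint cycles. As in [7], Younger's conjecture, first proved in [11], therefore follows with an elementary bound.

**Corollary 1.4.** *Every digraph has $k$ disjoint cycles or a set of at most $kf(k)$ vertices meeting all cycles.*

## 2 Preliminaries

**Sequences and colourings.** By the Erdős–Szekeres theorem [5], any $s^2$ distinct numbers in sequence contain a monotone subsequence of length $s$. We also use Ramsey's theorem with the bound of Erdős and Rado [4]. It gives a function $\operatorname{Ram}(h)\le\operatorname{tow}_3(O(h))$ such that, whenever the 4-element subsets of a set of size $\operatorname{Ram}(h)$ are coloured with four colours, some set of size $h$ has all its 4-element subsets in one colour.

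**Digraphs and paths.** Digraphs are finite and loopless. Paths and cycles are directed, and a path may be a single vertex. Two subgraphs *meet* if they share a vertex, and are *disjoint* otherwise. A path meets disjoint paths $Q_1,\dots,Q_m$ *in order* if it meets each of them and, for $i<j$, all its vertices on $Q_i$ precede all its vertices on $Q_j$.

**Observation 2.1.** *Among $x$ subpaths of a path, not necessarily distinct, $u$ are pairwise disjoint or at least $x/u$ share a vertex.*

*Proof.* Repeatedly select a subpath that ends first, and remove all subpaths containing its last vertex. The selected subpaths are disjoint. If there are fewer than $u$ rounds, some round removes at least $x/u$ subpaths. ∎

**Linkages and separators.** A *linkage* $\mathcal P$ is a set of disjoint paths, and its *order* is $|\mathcal P|$. We also regard it as the union of its paths. Its sets of first and last vertices are $\operatorname{start}(\mathcal P)$ and $\operatorname{end}(\mathcal P)$. It is an *$A$–$B$-linkage* if these sets are contained in $A$ and $B$, and a linkage *from $A$ onto $B$* if they equal $A$ and $B$.

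Menger's theorem [10] states that there is an $A$–$B$-linkage of order $t$ unless fewer than $t$ vertices suffice to meet all $A$–$B$-paths. A set $W$ is *well-linked* if there is a linkage from $A$ onto $B$ for all $A,B\subseteq W$ with $|A|=|B|$.

Let $H$ be a subgraph of the host digraph. A linkage $\mathcal P$ is *$H$-minimal* if every linkage from $\operatorname{start}(\mathcal P)$ onto $\operatorname{end}(\mathcal P)$ in $\mathcal P\cup H$ uses all arcs of $\mathcal P$ outside $H$. We can *make* any linkage $H$-minimal by replacing it with such a linkage that has the fewest arcs outside $H$. A subgraph $K$ of $H$ is *convex* if it contains every path of $H$ with both ends in $K$.

**Definition 2.2.** A path $Q$ *skips* an arc $e$ of a path $P$ if it visits the part of $P$ before $e$ and later visits the part after $e$. A pair $(\mathcal P,\mathcal Q)$ of linkages is *$c$-tight* if $|\mathcal P|\le c$ and each arc of each path in $\mathcal P$ is skipped by at most $c$ paths of $\mathcal Q$.

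Tightness is preserved when paths are deleted or replaced by subpaths.

**Lemma 2.3.** *Let $\mathcal P$ be an $H$-minimal linkage of order $p$.*

*(i) Let $e\notin E(H)$ be an arc of a path $P\in\mathcal P$. There is a partition $(X,S,Y)$ of $V(\mathcal P\cup H)$ with $|S|<p$ such that no arc of $H$ leads from $X$ to $Y$, the part of $P$ before $e$ lies in $X$, and the part after $e$ lies in $Y$. On every path of $\mathcal P$, the vertices in $X$ form a possibly empty initial segment.*

*(ii) If the paths of a linkage $\mathcal Q$ lie in pairwise disjoint convex subgraphs of $H$, one in each, then $(\mathcal P,\mathcal Q)$ is $2p$-tight.*

*Proof.* (i) By Menger's theorem, a set $S$ of fewer than $p$ vertices meets all $\operatorname{start}(\mathcal P)$–$\operatorname{end}(\mathcal P)$-paths in $(\mathcal P\cup H)-e$. It must consist of exactly one vertex from each path of $\mathcal P$ other than $P$. Let $X$ be the set of vertices reachable from $\operatorname{start}(\mathcal P)\setminus S$ in $(\mathcal P\cup H)-e-S$, and let $Y$ consist of the vertices outside $X\cup S$. Each path of $\mathcal P$ is cut once, by $e$ or by $S$. The part before the cut lies in $X$. The part after it lies in $Y$, since $X$ contains no vertex of $\operatorname{end}(\mathcal P)$.

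(ii) Let $e$ be an arc of $P\in\mathcal P$. If $e\notin E(H)$, then every path of $\mathcal Q$ that skips $e$ meets the set $S$ from (i). So there are at most $p-1$ such paths.

Otherwise, let $P'$ be the maximal subpath of $P$ in $H$ that contains $e$. Suppose that $Q\in\mathcal Q$ skips $e$. Then $Q$ skips one of the at most two arcs of $P$ adjoining $P'$, or it meets $P'$ on both sides of $e$. In the latter case the convex subgraph containing $Q$ contains $e$, which happens for at most one $Q$. Hence at most $2(p-1)+1$ paths skip $e$. ∎

**Minors.** An arc may be *butterfly contracted* if it is the only arc leaving its tail or the only arc entering its head. A *butterfly minor* is obtained from a subgraph by a sequence of such contractions.

### 2.1 Directed treewidth and cylindrical grids

The *cylindrical grid of order $k$* is the union of $k$ disjoint cycles $C_1,\dots,C_k$ on $2k$ vertices each and $2k$ disjoint paths $P_1,\dots,P_{2k}$ on $k$ vertices each. Every cycle visits $P_1,\dots,P_{2k}$ in this cyclic order. The path $P_j$ visits $C_1,\dots,C_k$ in this order if $j$ is odd, and in the reverse order if $j$ is even.

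A *haven of order $h$* assigns to each set $Z$ of fewer than $h$ vertices a strong component $\beta(Z)$ of $D-Z$, such that $Z\subseteq Z'$ implies $\beta(Z')\subseteq\beta(Z)$. We need only one fact about directed treewidth.

**Theorem 2.4** ([8]). *For every $h\ge1$, a digraph has directed treewidth at most $3h-2$ or a haven of order $h$.*

This also holds for the variant of directed treewidth used in [7], since a decomposition in the sense of [8] is a decomposition of the same width in the sense of [7].

The next lemma is a version of the first step in [9, Section 4], which adapts an undirected argument of Reed and Wood [12].

**Lemma 2.5.** *Let $s\ge1$. If $\operatorname{dtw}(D)\ge6(s+1)^2$, then some path of $D$ contains a well-linked set of size $s$.*

*Proof.* Take a haven $\beta$ of order $2(s+1)^2$, and let $\mathcal B=\{\beta(Z):|Z|<(s+1)^2\}$. Any two members $\beta(Z)$ and $\beta(Z')$ meet, as both contain $\beta(Z\cup Z')$. No set of fewer than $(s+1)^2$ vertices meets all members.

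Among the paths that meet some $B\in\mathcal B$ in exactly their last vertex, let $R$ meet the most members. If $R$ missed a member $B'$, we could extend it inside $B$ until it first reaches $B'$, contrary to this choice. So $R$ meets all members.

For a subpath $T$ of $R$, let $\mu(T)$ be the least number of vertices needed to meet all members that meet $T$. The function $\mu$ is subadditive, it is at most 1 on single vertices, and $\mu(R)\ge(s+1)^2$. We can therefore greedily cut from $R$ consecutive disjoint pieces $T_0,x_1,T_1,\dots,x_s,T_s$, where each $x_i$ is a vertex and each $\mu(T_i)=s$.

Let $A,A'\subseteq\{x_1,\dots,x_s\}$ and $Z\subseteq V(D)$ with $|Z|<|A|=|A'|$. Then $Z$ misses a path $x_iT_i$ with $x_i\in A$ and a path $T_{j-1}x_j$ with $x_j\in A'$. As $|Z|<s$, it also misses a member meeting $T_i$ and a member meeting $T_{j-1}$. These members are strongly connected and meet, so $x_i$ reaches $x_j$ in $D-Z$. By Menger's theorem, $\{x_1,\dots,x_s\}$ is well-linked. ∎

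## 3 Webs and acyclic grids

A pair $(\mathcal P,\mathcal Q)$ of linkages is a *web* if every path of $\mathcal P$ meets every path of $\mathcal Q$.

**Observation 3.1.** *A web $(\mathcal P,\mathcal Q)$ with $|\mathcal P|=|\mathcal Q|$ contains a linkage from $\operatorname{start}(\mathcal P)$ onto $\operatorname{end}(\mathcal Q)$.*

*Proof.* Any set of fewer than $|\mathcal P|$ vertices misses a path of each linkage, and these two paths meet. Apply Menger's theorem. ∎

**Definition 3.2.** An *ordered web* consists of a linkage of *rows* and a linkage of *columns* $C_1,\dots,C_m$ such that each row meets the columns in order. It is an *$n$-grid* if it has $n$ columns and $n$ rows $L_1,\dots,L_n$, each column meets the rows in order, and each $L_i\cap C_j$ is a path.

The *entries* of a $3t$-grid are the first vertices of its first $t$ rows. Its *exits* are the last vertices of its last $t$ rows. A *back-linkage* is a linkage whose paths lead from exits to entries. The grid is *closed* if the host digraph contains a back-linkage of order $t$ that meets the grid only in entries and exits.

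We draw rows from left to right and columns from top to bottom. A path in a grid can only move rightwards and downwards. In particular, grids are acyclic.

### 3.1 Closed grids and cylindrical grids

The following staircase construction is essentially that of [11, (3.3) and (4.7)]; see also [9, Lemmas 5.5 and 6.3].

**Lemma 3.3.** *A digraph containing a closed $12k^2$-grid has a cylindrical grid of order $k$ as a butterfly minor.*

*Proof.* We refer to rows and columns by their numbers. Apply the Erdős–Szekeres theorem to the $4k^2$ paths of the back-linkage. We obtain rows $\rho(0,1)<\dots<\rho(0,2k)$ in the top third and rows $\rho(k,1)<\dots<\rho(k,2k)$ in the bottom third such that the back-linkage leads from row $\rho(k,i)$ either to row $\rho(0,i)$ for all $i$, or to row $\rho(0,2k+1-i)$ for all $i$.

Choose $2k^2-k$ further rows in the middle third such that
$$\rho(s-1,2k)<\rho_s<\rho(s,1)<\dots<\rho(s,2k)\qquad(1\le s\le k),$$
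and choose $2k^2+k$ columns
$$\gamma_1<\gamma(1,2k)<\dots<\gamma(1,1)<\gamma_2<\gamma(2,2k)<\dots<\gamma(k,1).$$

For $1\le i\le 2k$, define a path $F_i$ starting at the entry of row $\rho(0,i)$. For $s=1,\dots,k$, it goes right to column $\gamma(s,i)$ and then down to row $\rho(s,i)$. Finally it goes right to the exit. For $j>i$, the path $F_j$ always turns down further left than $F_i$, and turns right further down. So these paths are disjoint. The back-linkage closes each $F_i$ into a cycle, either alone or together with $F_{2k+1-i}$. In both cases $F_1,\dots,F_k$ lie on $k$ disjoint cycles.

For $1\le s\le k$, let $P_{2s-1}$ be the part of column $\gamma_s$ from row $\rho(s-1,1)$ to row $\rho(s-1,k)$. Let $P_{2s}$ be the part of row $\rho_s$ from column $\gamma(s,k)$ to column $\gamma(s,1)$. These paths are disjoint and avoid $F_{k+1},\dots,F_{2k}$. They cross $F_1,\dots,F_k$ alternately in increasing and decreasing order, and each $F_i$ with $i\le k$ meets $P_1,\dots,P_{2k}$ in order.

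Take the union of the $k$ cycles and these paths. Contract each intersection $F_i\cap P_j$ to a vertex, and each path between consecutive intersections to an arc. These are butterfly contractions, and they yield the cylindrical grid. ∎

### 3.2 Obtaining a grid from a tight pair

For $n\ge2$ we define
$$w=n^3,\qquad m=w\,2^{w^2},\qquad g(n)=3w,\qquad d(n)=3w+(m+w)(4m+2)^{2w}.$$
Note that $d(n)\le2^{O(n^9)}$.

We first straighten the columns of an ordered web. The auxiliary digraphs below are the layers of the routing temporal digraph of [6]. Making them all equal removes the need for temporal arguments.

**Lemma 3.4.** *An ordered web with $w$ rows and $m$ columns contains an $n$-grid whose rows are rows of the web.*

*Proof.* For a column $C$, define a digraph $\Gamma_C$ whose vertices are the rows. It has an arc from $L$ to $L'\ne L$ if some subpath of $C$ leads from $L$ to $L'$ and has no inner vertex on any row. Following $C$ gives a walk through all vertices of $\Gamma_C$. By the choice of $m$, we can keep $n^3$ columns that all define the same digraph $\Gamma$.

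We claim that there are distinct rows $L_1,\dots,L_n$ and an $L_1$–$L_n$-walk in $\Gamma$ with fewer than $n^2$ arcs that visits each $L_i$ exactly once, in this order. This is clear if $\Gamma$ has a path on $n$ vertices, so suppose it has none.

List the rows by their first appearance on a walk through all of $\Gamma$, and fix a path from each row to each later row. Cut the list into $n$ intervals of length $n^2$, and choose $L_i$ from the $i$-th interval, uniformly and independently. Given $L_i$ and $L_{i+1}$, the fixed path between them has fewer than $n$ inner vertices, each of which is chosen with probability at most $n^{-2}$. By the union bound, there is a choice for which none of these $n-1$ paths has a chosen inner vertex. Their concatenation proves the claim.

Divide the columns into $n$ groups of $n^2$ consecutive ones. In each group, realise the $j$-th arc of the walk by a subpath of the $j$-th column, and join successive subpaths along the rows. As the web is ordered, different visits to a row use disjoint parts of it. So each group yields a path that meets $L_1,\dots,L_n$ in order, each in a single subpath. These $n$ paths are disjoint, and each $L_i$ meets them in order. They are the columns of the required grid. ∎

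We come to the main lemma. Its proof combines two devices. The first is the alternative between splits and segmentations [9, 11], applied to final segments as in [7, Section 5]. The second is to reserve paths according to the order of first visits, as in [9, Lemma 6.12] and [7, Section 5].

**Lemma 3.5.** *Let $n,c\ge2$, and let $(\mathcal P,\mathcal Q)$ be $c$-tight. Suppose that at least $c^{d(n)}$ paths of $\mathcal Q$ each meet at least $g(n)$ paths of $\mathcal P$. Then $\mathcal P\cup\mathcal Q$ contains an $n$-grid whose rows form a $\operatorname{start}(\mathcal Q)$–$\operatorname{end}(\mathcal P)$-linkage.*

*Proof.* By Lemma 3.4, it suffices to find in $\mathcal P\cup\mathcal Q$ an ordered web with $w$ rows and $m$ columns whose rows lead from $\operatorname{start}(\mathcal Q)$ to $\operatorname{end}(\mathcal P)$. Suppose there is none. Let $s=c^{m+w}$, so that $s\ge c+2$ and $s\ge m+w$.

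For each of the given paths $Q$, list the first $3w$ paths of $\mathcal P$ that it meets, in the order of its first visits. There are at most $c^{3w}$ possible lists. So we can keep $s^{(4m+2)^{2w}}$ paths $Q$ with the same list $P_1,\dots,P_{3w}$. Split each of them at its first vertex on $P_{2w}$ into an initial part $Q'$ and a final part $Q''$, which share this vertex. Then $Q'$ meets all of $P_1,\dots,P_{2w}$. The *reserved* paths $P_{2w+1},\dots,P_{3w}$ avoid every $Q'$ and meet every $Q''$.

**Claim.** *Let $i\le2w$ and $u\ge s$. Among any $u^{2m+1}$ of the paths $Q'$ there are $u$ which, suitably arranged, are met in order by a final segment of $P_i$.*

*Proof of the claim.* We perform up to $m$ rounds, maintaining a final segment $T$ of $P_i$ that meets all remaining paths $Q'$. Initially $T=P_i$.

Suppose that $x\ge u^2$ paths remain. The *span* of $Q'$ is the shortest subpath of $T$ containing all vertices of $Q'\cap T$. If $u$ spans are disjoint, the claim holds. Otherwise, by Observation 2.1, some vertex $v$ lies in at least $x/u$ spans. Keep only the corresponding paths, and discard the one containing $v$, if there is one. The others meet $T$ both before and after the arc $e$ of $T$ leaving $v$. Discard also those for which the whole path $Q$ skips the arc $e$ of $P_i$. As $u\ge c+2$, at least
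$$x/u-c-1\ge x/u^2$$
paths remain. Replace $T$ by its part after $e$.

If all $m$ rounds are completed, at least $u\ge w$ paths remain, and we take $w$ of them. Deleting the $m$ chosen arcs cuts $P_i$ into segments $T_0,\dots,T_m$, and each remaining $Q'$ meets all of them. Since $Q$ skips none of these arcs, it meets $T_m,\dots,T_0$ in order. As $Q'$ already visits $T_0$, the path $Q''$ avoids $T_1,\dots,T_m$.

Thus the paths $Q'$ are the rows of an ordered web with columns $T_m,\dots,T_1$. The paths $Q''$ and the reserved paths form a web that avoids these columns and meets the rows only in their last vertices. By Observation 3.1, we can extend the rows through this web to $\operatorname{end}(\mathcal P)$, contrary to our assumption. ◇

Number the paths $Q'$. Apply the claim with $u^2$ in place of $u$, followed by the Erdős–Szekeres theorem. This shows that any $u^{4m+2}$ of the paths include $u$ that a final segment of $P_i$ meets in increasing or in decreasing order. Doing this for $i=1,\dots,2w$ in turn leaves $s$ paths. At least $w$ of the $2w$ final segments agree on the direction. After renaming, we have $w$ final segments that all meet $Q'_1,\dots,Q'_{w+m}$ in order.

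Split each of these segments at its last vertex on $Q'_w$. The paths $Q'_1,\dots,Q'_w$ and the initial parts form a web. This web avoids $Q'_{w+1},\dots,Q'_{w+m}$ and meets the final parts only in their first vertices. By Observation 3.1, we can extend the final parts backwards through it to $\operatorname{start}(\mathcal Q)$. They become the rows of an ordered web with columns $Q'_{w+1},\dots,Q'_{w+m}$, again contrary to our assumption. ∎

## 4 Constructing a grid with a back-linkage

We now prove Theorem 1.1. If the required grid does not exist, Lemma 3.5 forces tight pairs attached to a well-linked set to intersect sparsely. We use this to move linkages off each other, and then off a path containing the well-linked set.

Let $g=g(N)$ and $d=d(N)$. We define
$$p_1=1,\qquad p_{j+1}=j\,\bigl(2(p_j+g)\bigr)^d,\qquad p=p_N+6Ng,$$
$$h=2(2p)^d,\qquad \ell=\operatorname{Ram}(2h+2),\qquad f_1(N)=6(\ell p+1)^2.$$
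Each step of the recursion multiplies $1+\log p_j$ by at most $2^{O(N^9)}$. Hence $h\le\operatorname{tow}_2(O(N^{10}))$ and $f_1(N)\le\operatorname{tow}_5(O(N^{10}))$.

*Proof of Theorem 1.1.* Suppose that $D$ has no $N$-grid with a back-linkage of order at least $N/9$. By Lemma 2.5, some path $R$ contains a well-linked set $W$ of size $\ell p$.

Call a linkage $\mathcal L$ *anchored* if there is a linkage from a subset of $W$ onto $\operatorname{start}(\mathcal L)$ and a linkage from $\operatorname{end}(\mathcal L)$ onto a subset of $W$. A linkage stays anchored when we delete some of its paths or make it minimal.

**Claim 1.** *Let $\mathcal P,\mathcal Q$ be anchored and let $(\mathcal P,\mathcal Q)$ be $c$-tight, where $c\ge2$. Then fewer than $c^d$ paths of $\mathcal Q$ meet $g$ or more paths of $\mathcal P$.*

*Proof.* Otherwise, Lemma 3.5 gives an $N$-grid whose rows form an anchored linkage. Take a linkage from its exits onto some $A\subseteq W$, a linkage from some $B\subseteq W$ onto its entries, and a linkage from $A$ onto $B$. Together they form $N/3$ walks from exits to entries, and no vertex lies on more than three of these walks. Menger's theorem gives a back-linkage of order at least $N/9$, a contradiction. ◇

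The next induction follows Diestel, Jensen, Gorbunov and Thomassen [3] and [9, Lemma 4.8].

**Claim 2.** *The union of any $j$ anchored linkages $\mathcal L_1,\dots,\mathcal L_j$, each of order at least $p_j$, contains disjoint paths $L_1,\dots,L_j$ such that $L_i$ leads from $\operatorname{start}(\mathcal L_i)$ to $\operatorname{end}(\mathcal L_i)$.*

*Proof.* The case $j=1$ is trivial. Given $j+1$ linkages, let $\mathcal Q=\mathcal L_{j+1}$. Reduce each $\mathcal L_i$ with $i\le j$ to order $p_j+g$, and make it $\mathcal Q$-minimal. By Lemma 2.3(ii), the pair $(\mathcal L_i,\mathcal Q)$ is $2(p_j+g)$-tight. By Claim 1 and the choice of $p_{j+1}$, some $L_{j+1}\in\mathcal Q$ meets fewer than $g$ paths of each $\mathcal L_i$ with $i\le j$. Delete these paths and apply induction to $\mathcal L_1,\dots,\mathcal L_j$. ◇

The third claim takes the place of the cleaning of path systems in [9, Lemma 4.7].

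**Claim 3.** *There is a path $R^*$ with disjoint subpaths $I_1,\dots,I_{2N}$, in this order, such that for all $i\ne j$ there is an anchored $I_i$–$I_j$-linkage of order $p_N$ with no inner vertex on $R^*$.*

*Proof.* Divide $W$ along $R$ into consecutive sets $W_1,\dots,W_\ell$ of size $p$. For $x\ne y$, fix an $R$-minimal linkage $\mathcal L_{xy}$ from $W_x$ onto $W_y$. For $x<y$, let the *stretch* $R[x,y]$ be the subpath of $R$ from the first vertex of $W_x$ to the last vertex of $W_y$.

A stretch *obstructs* a pair $\{x,y\}$ if it meets at least $g$ paths of $\mathcal L_{xy}$ or at least $g$ paths of $\mathcal L_{yx}$. Stretches are convex in $R$, and disjoint stretches form an anchored linkage. So by Lemma 2.3(ii) and Claim 1, no pair is obstructed by $h$ disjoint stretches.

Colour each quadruple $y_1<y_2<y_3<y_4$ from $\{1,\dots,\ell\}$ with the least $i\in\{1,2,3\}$ such that $R[y_i,y_{i+1}]$ obstructs the pair formed by the other two elements. Use colour 0 if there is no such $i$. By Ramsey's theorem, there are $x_1<\dots<x_{2h+2}$ all of whose quadruples have the same colour.

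If this colour is 1, 2 or 3, consider respectively the last two elements, the first and the last, or the first two. Pairing up the other elements consecutively gives $h$ disjoint stretches that obstruct this pair, which is impossible. So the colour is 0. Hence $R[x_a,x_{a+1}]$ obstructs no pair $\{x_b,x_{b'}\}$ with $b,b'\notin\{a,a+1\}$.

As $2h+2\ge6N$, we may set $R^*=R[x_1,x_{6N}]$ and $I_i=R[x_{3i-2},x_{3i}]$. Given $i\ne j$, let $x=x_{3i-1}$ and $y=x_{3j-1}$. The stretches $R[x_a,x_{a+1}]$ with $a<6N$ cover $R^*$. Each of them lies in $I_i\cup I_j$ or meets fewer than $g$ paths of $\mathcal L_{xy}$. So at least $p-6Ng=p_N$ paths of $\mathcal L_{xy}$ meet $R^*$ only in $I_i\cup I_j$. Shorten each of these to a minimal subpath from $I_i$ to $I_j$. The parts cut off show that the resulting linkage is anchored. ◇

Assign a separate subpath $I_i$ to the head and to the tail of each arc of $J$. Do this so that, for every vertex $v$ of $J$, the subpaths assigned to heads and tails at $v$ are consecutive, with the heads first. For each arc, Claim 3 gives a linkage from the subpath of its tail to that of its head. From these linkages, Claim 2 gives disjoint paths, one for each arc. In the union of the linkages every vertex of $R^*$ is a source or a sink, so these paths have no inner vertex on $R^*$.

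For $v\in V(J)$, let $R_v$ be the shortest subpath of $R^*$ containing the subpaths assigned at $v$. The paths $R_v$ are disjoint. Take their union with the chosen paths. On each $R_v$, all arrivals precede all departures, so $R_v$ can be butterfly contracted to a vertex. Contracting each chosen path to an arc then yields $J$. ∎

## 5 Constructing a closed grid

It remains to deal with the intersections between a grid and its back-linkage. We show that either a small subgrid is already closed, or there are two disjoint webs that lead into each other.

### 5.1 Two disjoint webs

Let $n=3t$, $g=g(n)$ and $d=d(n)$. We define
$$r=4n^2g+4t,\qquad q=r^g(2r)^d,\qquad M=2q+8r,\qquad N=f_2(n)=15Mn.$$
Note that $N/9\ge r$ and $N\le\operatorname{tow}_2(O(n^9))$.

*Proof of Theorem 1.2.* Let $G$ be the given $N$-grid, and let $\mathcal R$ be a $G$-minimal back-linkage of order $r$.

Divide the middle third of the rows into $5M$ *strips* of $n$ consecutive rows, and do the same for the columns. The *block* $B(a,b)$ is the $n$-grid in which row strip $a$ crosses column strip $b$. It is obtained by shortening each path of these two strips to the part between its first and last vertex on the other strip. We may assume that no block is closed.

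**Claim 1.** *Each block is avoided by fewer than $2t$ paths of $\mathcal R$.*

*Proof.* Suppose that $2t$ paths avoid a block $B$, and let $Z$ be a set of fewer than $t$ vertices. Each path of $\mathcal R$ leads from a row in the bottom third of $G$ to a row in the top third, and all these rows are distinct. A vertex of $Z$ lies on at most one path of $\mathcal R$ and at most one row. So $Z$ misses one of the $2t$ paths, say $R$, together with its two rows. It also misses the row of $G$ through some exit of $B$, the row through some entry of $B$, a column $C$ in the right third, and a column $C'$ in the left third.

From that exit, go right to $C$, down to the row on which $R$ starts, and right to the start of $R$. Follow $R$. Then go right to $C'$, down to the row of the chosen entry, and right to the entry. This walk avoids $Z$ and meets $B$ only in its ends. Now apply Menger's theorem after deleting all vertices of $B$ other than its entries and exits. It shows that $B$ is closed, a contradiction. ◇

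**Claim 2.** *There are a partition $(X,S,Y)$ of $V(\mathcal R\cup G)$ as in Lemma 2.3(i) and disjoint convex subgraphs $K_1,\dots,K_q$ of $G$ with the following property. Each $K_i$ contains a block $B_i$ lying in $Y$ and a block $B'_i$ lying in $X$ such that every vertex of $B_i$ reaches every vertex of $B'_i$ in $G-S$.*

*Proof.* Group the blocks into a $5\times5$ array of *regions*, each consisting of $M\times M$ blocks. Region $[i,j]$ is the $i$-th from the top and the $j$-th from the left.

Consider the $M$ blocks $B(a,b)$ of region $[3,3]$ with $a+b=5M+1$. No path of $G$ joins two of them. By Claim 1, each meets at least half of the paths in $\mathcal R$. So some $R\in\mathcal R$ meets at least $M/2\ge4r$ of them. Mark one vertex of $R$ in each of $4r$ such blocks. Between the $2r$-th marked vertex along $R$ and the next one, $R$ has an arc $e$ outside $G$. Let $(X,S,Y)$ be given by Lemma 2.3(i) for $e$. Then $2r$ marked vertices lie in $X$, and $2r$ lie in $Y$.

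Call a strip *free* if it avoids $S$, and a block *free* if both its strips are free. Fewer than $r$ row strips and fewer than $r$ column strips fail to be free, and no two marked blocks share a strip. So region $[3,3]$ has a free block meeting $X$ and a free block meeting $Y$.

Let $B(a,b)$ and $B(a',b')$ be free, with $a<a'$ and $b<b'$. Every vertex of the first block reaches every vertex of the second in $G-S$, by way of the last row of strip $a$ and the first column of strip $b'$. As $G$ has no arc from $X$ to $Y$,
$$B(a,b)\text{ lies in }Y\quad\text{or}\quad B(a',b')\text{ lies in }X.\tag{$*$}$$

Applying $(*)$ with the two blocks found in $[3,3]$ shows that all free blocks of $[2,1]$ lie in $Y$, and all free blocks of $[5,4]$ lie in $X$. Applying it to $[1,4]$ and $[2,5]$ shows that all free blocks of $[2,5]$ lie in $X$, or all free blocks of $[1,4]$ lie in $Y$.

In the first case we use the regions $[2,1]$ and $[2,5]$. Choose free row strips $a_1<\dots<a_{2q}$ through them, which is possible as $M-r\ge2q$. Choose a free column strip $b$ through $[2,1]$ and a free column strip $b'$ through $[2,5]$. Set $B_i=B(a_{2i-1},b)$ and $B'_i=B(a_{2i},b')$. Let $K_i$ consist of all rows of the strips from $a_{2i-1}$ to $a_{2i}$, together with the parts of the columns between these rows. These subgraphs are disjoint, and they are convex because paths in $G$ never move upwards.

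In the second case we do the same with the regions $[1,4]$ and $[5,4]$, exchanging the roles of rows and columns. ◇

By Claim 1, at least $r-4t=4n^2g$ paths of $\mathcal R$ meet both $B_i$ and $B'_i$. A block is the union of $2n$ paths. So there are paths $T_i\subseteq B_i$ and $T'_i\subseteq B'_i$, and a set $\mathcal P_i$ of $g$ paths of $\mathcal R$, each of which meets both $T_i$ and $T'_i$. By Claim 2, and since $G$ is acyclic, some path $Q_i$ in $G-S$ begins with $T_i$ and ends with $T'_i$. By convexity, $Q_i$ lies in $K_i$.

There are at most $r^g$ possibilities for $\mathcal P_i$, so $(2r)^d$ indices give the same set $\mathcal P$. Let $\mathcal Q$ be the linkage formed by the corresponding paths $Q_i$. By Lemma 2.3(ii), the pair $(\mathcal R,\mathcal Q)$ is $2r$-tight.

Each $P\in\mathcal P$ consists of a path $P^X$ in $X$, followed by an arc and a path $P^Y$ in $S\cup Y$. Each $Q\in\mathcal Q$ avoids $S$ and cannot pass from $X$ to $Y$. So it consists of a path $Q^Y$ in $Y$, followed by an arc and a path $Q^X$ in $X$. Write $\mathcal P^X,\mathcal P^Y,\mathcal Q^Y,\mathcal Q^X$ for the resulting linkages. Since $T_i$ lies in $Y$ and $T'_i$ lies in $X$,

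- $(\mathcal P^X,\mathcal Q^X)$ is a $2r$-tight web inside $X$, and
- $(\mathcal P^Y,\mathcal Q^Y)$ is a web disjoint from $X$.

By Lemma 3.5, the first web contains an $n$-grid $G'$ whose rows lead from $\operatorname{start}(\mathcal Q^X)$ to $\operatorname{end}(\mathcal P^X)$. Arcs of $\mathcal P$ lead from its $t$ exits to the starts of $t$ paths of $\mathcal P^Y$. Arcs of $\mathcal Q$ lead from the ends of $t$ paths of $\mathcal Q^Y$ to its $t$ entries. By Observation 3.1, the second web contains a linkage from these $t$ starts onto these $t$ ends. This linkage avoids $X$, and hence $G'$. Together with the $2t$ arcs, it shows that $G'$ is closed. ∎

### 5.2 The Directed Grid Theorem

We define $f(k)=f_1(f_2(12k^2))$. As $f_2(12k^2)\le\operatorname{tow}_2(O(k^{18}))$, we have $f(k)\le\operatorname{tow}_7(O(k^{18}))$.

*Proof of Theorem 1.3.* Let $N=f_2(12k^2)$, and let $J$ be the cylindrical grid of order $k$, which has fewer than $4k^2\le N$ arcs. By Theorem 1.1, the digraph $D$ has $J$ as a butterfly minor or contains an $N$-grid with a back-linkage of order at least $N/9$. In the latter case, Theorem 1.2 gives a closed $12k^2$-grid, and Lemma 3.3 again gives $J$ as a butterfly minor. ∎

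## 6 Conclusion

We chose short arguments over economical ones, and our bound is far above the polynomial announced in [2]. It would be interesting to know how much of this gap can be closed while keeping the proof short.

Three of our seven exponentials come from the single use of Ramsey's theorem.

**Question 6.1.** Does Claim 3 of Section 4 have a similarly short proof with $\ell$ at most exponential in a polynomial of $h$?

The losses in Section 5 come from Lemma 3.5 and from selecting paths that all meet the same $g(n)$ paths of the back-linkage.

**Question 6.2.** Is there a short argument that replaces $c^{d(n)}$ in Lemma 3.5 by a polynomial in $c$ and $n$, with $g(n)$ still polynomial?
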